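\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\conv}{\overline{\operatorname{conv}}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Prioritized dimension reduction via stable chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin, Filtser and Neiman asked whether a ranked set of Euclidean points can be embedded with constant distortion so that the point of rank $j$ uses only the first $\operatorname{polylog} j$ coordinates. We show that it can. Distortion $1+\eps$ is possible with $\operatorname{polylog} j$ coordinates, and constant distortion is possible with $O(\log^{1+\gamma}j)$ coordinates for every fixed $\gamma>0$. The first result holds for arbitrary nested sets, with Gaussian width in place of cardinality. We also show that the dependence on $1/\eps$ cannot be polynomial. The embedding sketches a chaining decomposition one resolution at a time, after the chain has been made to depend stably on the point.
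\end{abstract}

\section{Introduction}

Dimension reduction replaces high-dimensional vectors by short ones while keeping their distances. The basic guarantee is the following. Throughout, $\|\cdot\|$ is the Euclidean norm, logarithms are natural, and $C$ is an absolute constant whose value may change from line to line.

\begin{lemma}[Johnson--Lindenstrauss \cite{JL}]\label{lem:JL}
Let $\eps\in(0,1)$. For any $N\ge2$ points in $\R^n$ there is a linear map into $\R^m$, with $m\le C\eps^{-2}\log N$, that multiplies each of their distances by a factor in $[1-\eps,1+\eps]$.
\end{lemma}

See \cite{LN,Jain} for the optimality of this bound. For infinite sets, the role of $\log N$ is played by the square of the Gaussian width.

\begin{definition}
The Gaussian width of a bounded set $\Tc\subset\R^n$ is $\omega(\Tc)=\E\sup_{v\in\Tc}\ip{g}{v}$, where $g$ is a standard Gaussian vector.
\end{definition}

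\begin{theorem}[Gordon \cite{Gor}; see \cite{LMPV} for this form]\label{thm:gordon}
Let $\Tc$ be a symmetric subset of the unit ball of $\R^n$, let $\delta\in(0,1]$ and $\eta\ge1$, and let $G\in\R^{m\times n}$ have independent $N(0,1/m)$ entries. If $m\ge C(\omega^2(\Tc)+\eta)/\delta^2$, then with probability at least $1-e^{-\eta}$,
\[
\sup_{v\in\Tc}\big|\|Gv\|^2-\|v\|^2\big|\le\delta .
\]
\end{theorem}

In both results every point pays for the complexity of the whole set. Suppose instead that the points are ranked $x_1,x_2,\ldots$, by importance or by time of arrival. The first $j$ points need only $O(\log j)$ coordinates when taken alone. One would like a single embedding in which $x_j$ occupies about that many coordinates, however many points follow it. Such an embedding cannot be linear. If $x_1,\dots,x_j$ are orthonormal and the later points include the origin and a fine net of the unit sphere of their span, then a linear map of bounded distortion is injective on that span.

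Elkin, Filtser and Neiman \cite{EFN} introduced prioritized embeddings. They asked whether constant distortion can be achieved with $\operatorname{polylog}j$ coordinates for the point of rank $j$; the question is recorded in this form in \cite{MMMR}. Mahabadi, Makarychev, Makarychev and Razenshteyn \cite{MMMR} achieved $O(\log^{3+\gamma}j)$ coordinates, with distortion $O(\log\log j)$ on the first $j$ points. To our knowledge this has remained the best result.

This paper answers the question affirmatively, and with distortion arbitrarily close to one. Our starting point is the multiresolution argument of Oymak, Recht and Soltanolkotabi \cite{ORS}. They approximate a point by a chain through sets of rapidly growing complexity, and control each link by an embedding guarantee tuned to its resolution. Their purpose was to show that one structured matrix sketches any set. We give each resolution its own block of coordinates, so that a point whose chain ends early uses few blocks. Most of the work goes into building chains for which this preserves distances at every scale.

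\section{Priorities and stable chains}

A map $f$ has \emph{distortion} at most $D$ on a set if, for some $c>0$, all $x,y$ in the set obey $c\|x-y\|\le\|f(x)-f(y)\|\le cD\|x-y\|$.

\begin{definition}[Prioritized dimension \cite{EFN}]
Let $\beta$ be nondecreasing. A map $f$ from a sequence $x_1,x_2,\ldots$ into $\ell_2$ has prioritized dimension $\beta$ if, for every $j$, the vector $f(x_j)$ is supported on the first $\beta(j)$ coordinates.
\end{definition}

By Gram--Schmidt orthogonalization, it is enough that $f(x_1),\dots,f(x_j)$ span a space of dimension at most $\beta(j)$ for every $j$. For a set $Y\subset\R^n$ with at least two points, define its secant set and its complexity by
\[
\Sc(Y)=\Big\{\frac{u-v}{\|u-v\|}:u,v\in Y,\ u\ne v\Big\},\qquad
\kappa(Y)=\max\big(1,\omega^2(\Sc(Y))\big).
\]
We always have $\kappa(Y)\le n$, and $\kappa(Y)\le4\log|Y|$ when $Y$ is finite.

In ordinary chaining \cite{Tal,ORS}, the approximation of $x$ at resolution $\ell$ is its nearest point in a set $Y_\ell$. Nearest points jump as $x$ moves, so the chains of two close points can be far apart. We replace them by maps that imitate orthogonal projections onto nested subspaces.

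\begin{definition}[Stable chain]\label{def:chain}
Let $Y_1\subset Y_2\subset\cdots$ be closed subsets of $\R^n$ with at least two points, and let $a_1<a_2<\cdots$ be positive. Maps $P_\ell:\R^n\to\R^n$, $\ell\ge1$, form a stable chain if the following hold for all $x,y\in\R^n$, where $h=x-y$ and $p_\ell=P_\ell(x)-P_\ell(y)$.
\begin{itemize}
\item[(C1)] $P_\ell$ is the identity on $Y_\ell$.
\item[(C2)] $p_\ell\in a_{\ell+1}\|h\|\,\conv\Sc(Y_\ell)$.
\item[(C3)] $\ip{p_\ell}{h-p_\ell}\ge-\|h\|^2/a_\ell$, and $|\ip{p_i}{h-p_\ell}|\le\|h\|^2/a_\ell$ for all $i<\ell$.
\end{itemize}
\end{definition}

By (C1), the chain of a point of $Y_\ell$ ends at resolution $\ell$. By (C2), the increments of $P_\ell$ lie in a set of small width, so they can be sketched. Condition (C3) says that what remains of $h$ at resolution $\ell$ is almost orthogonal to everything captured earlier. The errors are proportional to $\|x-y\|^2$, however close $x$ and $y$ are.

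\section{From stable chains to prioritized embeddings}

Our main result embeds all of $\R^n$ almost isometrically, while placing each member of a nested family in a coordinate subspace whose dimension depends only on that member's complexity and on $\eps$.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, and let $X_1\subset X_2\subset\cdots$ be arbitrary subsets of $\R^n$ with $|X_1|\ge2$. There is a map $f:\R^n\to\ell_2$ such that
\begin{equation}\label{eq:main}
\big|\|f(x)-f(y)\|^2-\|x-y\|^2\big|\le\eps\|x-y\|^2\qquad\text{for all }x,y\in\R^n,
\end{equation}
and such that, for every $j$, all vectors in $f(X_j)$ are supported on the first $(2\kappa(X_j))^{K(\eps)}$ coordinates. Here $K(\eps)=\exp(C/\sqrt\eps)$.
\end{theorem}

Taking $X_j=\{x_1,\dots,x_{j+1}\}$ answers the question of Elkin, Filtser and Neiman.

\begin{corollary}\label{cor:points}
For every finite or infinite sequence of distinct points in $\R^n$ there is a map obeying \eqref{eq:main} with prioritized dimension $(8\log(j+1))^{K(\eps)}$.
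\end{corollary}

The proof gives this embedding online. The vector $f(x_j)$ depends only on $x_1,\dots,x_j$ and on Gaussian matrices drawn independently of the data. For each fixed sequence, the construction succeeds with probability at least $0.99$. Thus a stream of unknown length can be embedded without revising any earlier output.

The exponent $K(\eps)$ is very large, and we have not tried to optimize it. If constant distortion is enough, the exponent can be brought arbitrarily close to one.

\begin{theorem}\label{thm:near}
For every integer $t\ge1$, every finite or infinite sequence of distinct points in $\R^n$ has an embedding into $\ell_2$ with distortion at most $Ct$ and prioritized dimension
\[
Ct^4\big(\log(j+1)\big)^{1+1/t}.
\]
\end{theorem}

No exponent below one is possible: by a volume argument, $j$ orthonormal vectors need $\log j/\log(2D+1)$ dimensions at distortion $D$. For a sequence of $N$ points, both embeddings can also be made to use $O(\eps^{-2}\log N)$ coordinates in total. Keep the first $M=\lceil C\eps^{-2}\log N\rceil$ coordinates and apply Lemma~\ref{lem:JL} to the rest. This changes distances by a factor $1\pm\eps$ and replaces $\beta(j)$ by at most $2\min(\beta(j),M)$.

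One might hope for prioritized dimension $O(\eps^{-2}\log j)$, as in Lemma~\ref{lem:JL}. This is false.

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1)$ and $j\ge16\cdot2^{1/(10\sqrt\eps)}$. There is a finite sequence in $\R^j$ such that every embedding of it into $\ell_2$ with distortion $1+\eps$ and prioritized dimension $\beta$ has
\[
\beta(j)\ge\tfrac1{42}\,2^{1/(20\sqrt\eps)}\log j .
\]
\end{theorem}

Taking the smallest allowed $j$ rules out every bound that is polynomial in $\log j$ and $1/\eps$ jointly. We do not know whether prioritized dimension exactly $O(\log j)$ is possible at constant distortion.

The closest earlier work is \cite{MMMR}. It proves that a bi-Lipschitz map between Euclidean sets extends to the whole space, using extra coordinates, at the cost of a factor of about three in distortion. Applying this once per resolution gives the $O(\log\log j)$ bound. Applying it $t$ times in all gives distortion $O(1)^t$ and prioritized dimension $O(\log j\cdot\log^{1/t}N)$, which depends on $N$. Stable chains keep these losses from accumulating. The same paper shows that extending a map of distortion $1+\eps$ can require distortion $1+\Omega(\log^{-2}(1/\eps))$, and Theorem~\ref{thm:lower} shows the same scaling for prioritized dimension. Terminal embeddings \cite{EFN2,MMMR,NN} preserve distances from all of space to a finite set, but not distances between two points outside that set. Sketching the convex hull of the secants, as we do, is an idea from the optimal terminal embedding of Narayanan and Nelson \cite{NN}. Prioritized embeddings into $\ell_\infty$ and prioritized distance labels are studied in \cite{EN,FGK}.

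\section{Proofs}

We first deduce Theorem~\ref{thm:near} from Corollary~\ref{cor:points} and prove the lower bound. We then collect some tools and prove Theorem~\ref{thm:main}. Besides Lemma~\ref{lem:JL} and Theorem~\ref{thm:gordon}, we use two classical results.
\begin{itemize}
\item \emph{Kirszbraun's theorem} \cite{Kir}. A Lipschitz map from a subset of a Euclidean space to a Euclidean space extends to the whole space with the same Lipschitz constant.
\item \emph{Sudakov's inequality} \cite[Theorem 3.18]{LT}. A bounded set $\Tc\subset\R^n$ contains a $\delta$-net $\Nc$ with $\log|\Nc|\le C\omega^2(\Tc)/\delta^2$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:near}}

The following lemma is a variant of the residual construction of \cite{MMMR}, arranged so that the loss is linear in the number of stages.

\begin{lemma}\label{lem:block}
Let $z_1,z_2,\ldots\in\R^M$, with repetitions allowed, and let $k\ge1$ be an integer. There is a map $F$ from $\R^M$ to a Euclidean space such that
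\[
\frac{\|z-z'\|}{e\sqrt k}\le\|F(z)-F(z')\|\le3\sqrt k\,\|z-z'\|\qquad\text{for all }z,z'\in\R^M,
\]
and such that $F(z_1),\dots,F(z_j)$ span at most $Ck^3M^{1/k}\max(1,\log j)$ dimensions for every $j$.
\end{lemma}

\noindent\textbf{Proof.}
For $1\le i<k$ let $Z_i=\{z_j:\log j\le M^{i/k}\}$. Lemma~\ref{lem:JL} and Kirszbraun's theorem give a $1$-Lipschitz map $g_i:\R^M\to\R^{m_i}$ and a $(1+1/k)$-Lipschitz map $\psi_i:\R^{m_i}\to\R^M$ such that $m_i\le Ck^2M^{i/k}$ and $\psi_i\circ g_i$ is the identity on $Z_i$. Let $g_k$ be the identity of $\R^M$. Define $F=(F_1,\dots,F_k)$ by
\[
F_1=g_1,\qquad F_i=g_i-g_i\circ\psi_{i-1}\circ g_{i-1}\quad(2\le i\le k).
\]
Each $F_i$ is $3$-Lipschitz, which gives the upper bound. For $i\ge2$,
\[
\|g_i(z)-g_i(z')\|\le\|F_i(z)-F_i(z')\|+(1+1/k)\|g_{i-1}(z)-g_{i-1}(z')\|.
\]
Iterating gives $\|z-z'\|\le e\sum_i\|F_i(z)-F_i(z')\|$, and the lower bound follows by Cauchy--Schwarz.

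Given $j$, let $i$ be the least index in $\{1,\dots,k-1\}$ with $\log j\le M^{i/k}$, or $i=k$ if there is none. Then $M^{i/k}\le M^{1/k}\max(1,\log j)$. The maps $F_{i'}$ with $i'>i$ vanish at $z_1,\dots,z_j$. The others have at most $Ck^3M^{i/k}$ coordinates in total.\hfill$\square$

\medskip
Take $f$ from Corollary~\ref{cor:points} with $\eps=1/2$. Put $K=\lceil K(1/2)\rceil$, $\beta(j)=(8\log(j+1))^K$ and $k=Kt$. Split the coordinates of $\ell_2$ into consecutive blocks of sizes $2,4,8,\ldots$, and let $f_i$ be the part of $f$ in the block of size $2^i$. Apply Lemma~\ref{lem:block} to the sequence $0,f_i(x_1),f_i(x_2),\ldots$, and subtract the image of $0$. This gives a map $F^{(i)}$ with $F^{(i)}(0)=0$.

The map $x\mapsto(F^{(i)}(f_i(x)))_{i\ge1}$ has distortion at most $3ek\sqrt3\le Ct$. Its $i$th component vanishes at $x_1,\dots,x_j$ unless $2^i\le2\beta(j)$. Hence the images of these points span a space of dimension at most
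\[
Ck^3\log(j+1)\sum_{i:\,2^i\le2\beta(j)}2^{i/k}\le Ck^4\log(j+1)\,(2\beta(j))^{1/k}\le Ct^4\big(\log(j+1)\big)^{1+1/t}.
\]
This proves Theorem~\ref{thm:near}.

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $t=\lfloor1/(20\sqrt\eps)\rfloor$ and $k=2^t$, so that $j\ge16k^2$. The sequence starts with the basis vectors $e_1,\dots,e_j$. It continues with all other averages of $k$ basis vectors, with repetitions allowed in each average. In particular it contains all averages of $2^i$ basis vectors for $i\le t$.

Normalize the embedding so that $\|u-v\|\le\|f(u)-f(v)\|\le(1+\eps)\|u-v\|$. If $u$, $v$ and their midpoint are in the sequence, the parallelogram law gives
\begin{equation}\label{eq:mid}
\Big\|f\Big(\frac{u+v}2\Big)-\frac{f(u)+f(v)}2\Big\|^2\le\frac{(1+\eps)^2-1}4\|u-v\|^2\le\eps\|u-v\|^2 .
\end{equation}
Let $V$ be the span of $f(e_1),\dots,f(e_j)$, and let $m=\dim V$, so that $1\le m\le\beta(j)$. Let $g$ be the component of $f$ orthogonal to $V$.

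Let $Z_i$ be the average of $2^i$ independent uniformly random basis vectors, and let $Z_i'$ be an independent copy. Then $\E\|Z_i-Z_i'\|^2\le2^{1-i}$, and $(Z_i+Z_i')/2$ has the law of $Z_{i+1}$. Put
\[
v_i=2^{i/2}\big(\E\|g(Z_i)-\E g(Z_i)\|^2\big)^{1/2}.
\]
We have $v_0=0$. By \eqref{eq:mid} and the triangle inequality for standard deviations, $v_{i+1}\le v_i+2\sqrt\eps$ for $i<t$. Hence $v_t\le1/10$. Also $\E\|f(Z_t)-\E f(Z_t)\|^2\le4/k$. By Chebyshev's inequality, with probability at least $1/2$ we have both
\[
\|g(Z_t)-\E g(Z_t)\|\le\frac{0.2}{\sqrt k}\qquad\text{and}\qquad\|f(Z_t)-\E f(Z_t)\|\le\frac4{\sqrt k}.
\]

A ball of radius $4/\sqrt k$ in $V$ is covered by $81^m$ balls of radius $0.1/\sqrt k$. So some set $S$ of values of $Z_t$ has probability at least $81^{-m}/2$ and satisfies $\operatorname{diam}S\le\operatorname{diam}f(S)\le0.5/\sqrt k$. Fix $z\in S$. If $r$ of the $k$ samples forming $Z_t$ fall outside the support of $z$, then $\|Z_t-z\|^2\ge r/k^2$. Thus $Z_t\in S$ forces at least half of the samples into a fixed set of size at most $k$, and
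\[
162^{-m}\le\tfrac12\,81^{-m}\le2^k(k/j)^{k/2}\le j^{-k/4}.
\]
Therefore $m\ge k\log j/21$. Since $k\ge\frac12\,2^{1/(20\sqrt\eps)}$, the theorem follows.

\subsection{Tame maps and a smooth penalty}

Fix a closed set $Y\subset\R^n$ with at least two points. Write $\Sc=\Sc(Y)$ and $\rho(x)=\operatorname{dist}(x,Y)$. For a probability measure $\mu$ on $\Sc$, define the seminorms
\[
\|z\|_\Sc=\sup_{d\in\Sc}|\ip dz|,\qquad\|z\|_\mu=\Big(\int\ip dz^2\,\mu(\mathrm dd)\Big)^{1/2}.
\]
They satisfy $\|z\|_\mu\le\|z\|_\Sc\le\|z\|$. In the next definition, $\mu_x$ records the directions in which a map moves near $x$.

\begin{definition}[Tame family]
Let $A\ge2$. A family $\Fc$ of maps $\R^n\to\R^n$ is $A$-tame for $Y$ if there are probability measures $\mu_x$ on $\Sc$, $x\in\R^n$, such that the following hold for all $F\in\Fc$, all $z\in\R^n$, and all $x,y$ with $s=\|x-y\|>0$.
\begin{itemize}
\item[(T1)] $|\ip{F(x)-F(y)}z|\le As\|z\|_\Sc$.
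\item[(T2)] If $s\le\rho(x)/A$, then $|\ip{F(x)-F(y)}z|\le As\|z\|_{\mu_x}$.
\item[(T3)] If $s\le\rho(x)/A$, then $e^{-As/\rho(x)}\mu_x\le\mu_y\le e^{As/\rho(x)}\mu_x$.
\end{itemize}
\end{definition}

We use three immediate facts. Tameness persists when $A$ or $Y$ is enlarged. The union of two $A$-tame families is $2A$-tame, as one sees by averaging their measures. Finally, by the separation theorem, (T1) is equivalent to $F(x)-F(y)\in As\,\conv\Sc$.

Our first example is a smoothed nearest-point map. It is a Whitney-type construction in the style of \cite{JLS,LeeNaor}.

\begin{lemma}\label{lem:retract}
There is a map $Q:\R^n\to\R^n$ such that $\|x-Q(x)\|\le9\rho(x)$ for all $x$, and $\{Q\}$ is $C\kappa(Y)$-tame for $Y$.
\end{lemma}

\noindent\textbf{Proof.}
Theorem~\ref{thm:gordon} applied to $\Sc$, followed by Kirszbraun's theorem, gives $m\le C\kappa(Y)$ and a $1$-Lipschitz map $g:\R^n\to\R^m$ with $\|g(u)-g(v)\|\ge\|u-v\|/2$ on $Y$. The set $g(Y)$ is closed. For $\xi\in\R^m$, let $U(\xi)$ be a Borel choice of a point of $Y$ whose image under $g$ is nearest to $\xi$.

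For $x\notin Y$, let $\xi_x\in\R^m$ be random with density proportional to $D_x(\xi)^{-(2m+3)}$, where
\[
D_x(\xi)=\rho(x)+\|\xi-g(x)\|.
\]
Put $U_x=U(\xi_x)$. For $x\in Y$ put $U_x=x$. Define $Q(x)=\E U_x$.

For $x\notin Y$, the variable $\|\xi_x-g(x)\|/\rho(x)$ has density proportional to $t^{m-1}(1+t)^{-2m-3}$. By the beta integral, its second moment is $m/(m+2)\le1$. If $u_0\in Y$ is nearest to $x$, then $\|g(u_0)-\xi\|\le D_x(\xi)$, and so $\|U(\xi)-u_0\|\le4D_x(\xi)$. It follows that
\begin{equation}\label{eq:second}
\big(\E\|U_x-x\|^2\big)^{1/2}\le9\rho(x)\qquad\text{for all }x,
\end{equation}
which gives the first claim.

Let $U_x'$ be an independent copy of $U_x$. Let $\mu_x$ be the law of $(U_x-U_x')/\|U_x-U_x'\|$, interpreted as a fixed element of $\Sc$ when $U_x=U_x'$. Put $\lambda=8(2m+3)$.

Suppose first that $0<s=\|x-y\|\le\rho(x)/\lambda$. Since $|D_x-D_y|\le2s$ and $D_x\ge\rho(x)$, we have $|\log(D_y/D_x)|\le4s/\rho(x)$. The ratio $1+\theta$ of the normalized densities of $\xi_y$ and $\xi_x$ therefore lies between $e^{-\lambda s/\rho(x)}$ and $e^{\lambda s/\rho(x)}$. This gives the inequalities in (T3) with constant $2\lambda$. Moreover $|\theta|\le2\lambda s/\rho(x)$ and $\E\theta(\xi_x)=0$, so
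\[
Q(y)-Q(x)=\E\big[\theta(\xi_x)(U_x-U_x')\big].
\]
Cauchy--Schwarz and \eqref{eq:second} now give $|\ip{Q(x)-Q(y)}z|\le36\lambda s\|z\|_{\mu_x}$.

If instead $s>\rho(x)/\lambda$, then
\[
|\ip{Q(x)-Q(y)}z|\le\E\|U_x-U_y\|\,\|z\|_\Sc\le\big(18\rho(x)+10s\big)\|z\|_\Sc\le36\lambda s\|z\|_\Sc .
\]
Hence $\{Q\}$ is $36\lambda$-tame.\hfill$\square$

\medskip
We also need a smooth substitute for $\frac12\|r\|_\Sc^2$. Let $\Nc\subset\Sc$ be finite and nonempty, and let $q\ge\max(4,2\log|\Nc|)$. For $r\in\R^n$ and $\sigma\ge0$, put
\[
v_d=\big(\ip dr^2+\sigma^2\big)^{1/2},\qquad V=\Big(\sum_{d\in\Nc}v_d^q\Big)^{1/q},\qquad\varphi_\sigma(r)=\tfrac12V^2 .
\]
The function $\varphi_\sigma$ is convex. Since $|\Nc|^{2/q}\le3$, it satisfies
\begin{equation}\label{eq:phi}
\varphi_\sigma(r)\ge\tfrac12\max_{d\in\Nc}\ip dr^2,\qquad\varphi_\sigma(0)\le\tfrac32\sigma^2 .
\end{equation}
Its gradient in $r$ is
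\[
\nabla\varphi_\sigma(r)=\sum_{d\in\Nc}(v_d/V)^{q-2}\ip dr\,d,
\]
interpreted as zero when $V=0$. The gradient is continuous in $(r,\sigma)$. For $\sigma>0$, let $\pi_{r,\sigma}$ be the probability measure on $\Nc$ proportional to $v_d^{q-2}$.

\begin{lemma}\label{lem:penalty}
Let $(r_t,\sigma_t)$, $0\le t\le1$, be an affine path with $\sigma_0,\sigma_1\ge0$ not both zero. Put $H=\|r_1-r_0\|+|\sigma_1-\sigma_0|$ and $\pi_t=\pi_{r_t,\sigma_t}$. Then for all $z$,
\begin{equation}\label{eq:grad}
|\ip{\nabla\varphi_{\sigma_1}(r_1)-\nabla\varphi_{\sigma_0}(r_0)}z|\le9qH\int_0^1\|z\|_{\pi_t}\,\mathrm dt\le9qH\|z\|_\Sc .
\end{equation}
If $\sigma_0,\sigma_1>0$, then also $|\log(\pi_t(d)/\pi_0(d))|\le2qH/\min(\sigma_0,\sigma_1)$ for all $t$ and $d$.
\end{lemma}

\noindent\textbf{Proof.}
For $0<t<1$ we have $|\dot v_d|\le H$ and $|\dot V|\le|\Nc|^{1/q}H\le2H$. Let $w_d=(v_d/V)^{q-2}$. By H\"older's inequality, $\sum_dw_d\le|\Nc|^{2/q}\le3$, so $w_d\le3\pi_t(d)$. Using $|\ip d{r_t}|\le v_d\le V$, we get
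\[
\Big|\frac{\mathrm d}{\mathrm dt}\big(w_d\ip d{r_t}\big)\Big|
\le w_d\Big(H+(q-2)|\ip d{r_t}|\Big(\frac H{v_d}+\frac{2H}V\Big)\Big)\le9qH\pi_t(d).
\]
Multiplying by $|\ip dz|$, summing over $d$ and integrating gives \eqref{eq:grad}. The last claim follows from $|\dot v_d/v_d|\le H/\sigma_t$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

The proof rests on the existence of stable chains. We state this now and prove it in Section~\ref{sec:chain}.

\begin{lemma}\label{lem:chain}
There is an absolute integer $A_0\ge100$ with the following property. Let $a_1\ge A_0$ and $a_{\ell+1}=a_\ell^{100}$. Let $Y_1\subset Y_2\subset\cdots$ be closed subsets of $\R^n$ with at least two points and with $\kappa(Y_\ell)\le a_\ell$. Then a stable chain exists, and $P_\ell$ depends on the sets only through $Y_1,\dots,Y_\ell$.
\end{lemma}

Put $T=\lceil3/\sqrt\eps\rceil$, $a_1=A_0T$ and $a_{\ell+1}=a_\ell^{100}$. Then
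\begin{equation}\label{eq:gamma}
\gamma:=\sum_{\ell\ge1}\frac1{a_\ell}\le\frac1{2T}.
\end{equation}
Let $X_0$ consist of two points of $X_1$, so that $\kappa(X_0)=1$. Let $L$ be the least index with $a_L\ge n$. For $\ell<L$, let $Y_\ell$ be the closure of the union of those $X_j$, $j\ge0$, with $\kappa(X_j)\le a_\ell$. For $\ell\ge L$, let $Y_\ell=\R^n$. Taking closures does not change $\kappa$, so monotone convergence gives $\kappa(Y_\ell)\le a_\ell$.

Let $(P_\ell)$ be the chain from Lemma~\ref{lem:chain}, and set $P_\ell=0$ for $\ell\le0$. Fix $x\ne y$. Until Section~\ref{sec:chain} we use the normalized increments
\[
h=\frac{x-y}{\|x-y\|},\qquad p_\ell=\frac{P_\ell(x)-P_\ell(y)}{\|x-y\|}.
\]
Thus $p_\ell=0$ for $\ell\le0$ and $p_\ell=h$ for $\ell\ge L$. Sums over $\ell$ run over $\mathbb Z$ and have finitely many nonzero terms.

\subsubsection{A Pythagorean identity for the chain}

Put $\alpha_\ell=\ip{p_\ell}h$, $\delta_\ell=\ip{p_\ell}{h-p_\ell}$ and $\Delta=\sum_\ell\delta_\ell$. For $i<\ell$, expanding the square gives
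\[
\|p_\ell-p_i\|^2=\alpha_\ell-\alpha_i-\delta_\ell-\delta_i+2\ip{p_i}{h-p_\ell}.
\]
Take $i=\ell-k$ with $k\ge1$, and sum over $\ell$. The terms $\alpha_\ell-\alpha_{\ell-k}$ telescope to $k$. The last term is controlled by (C3). We obtain
\begin{equation}\label{eq:pyth}
S_k:=\sum_\ell\|p_\ell-p_{\ell-k}\|^2=k-2\Delta+e_k,\qquad|e_k|\le2\gamma .
\end{equation}
By (C3), $\Delta\ge-\gamma$. Since $S_1\ge0$, also $2\Delta\le1+2\gamma$. Hence
\begin{equation}\label{eq:Delta}
|\Delta|\le1 .
\end{equation}
The total defect $\Delta$ is therefore bounded independently of the number of resolutions.

\subsubsection{Averaging over resolutions}

We make the defect negligible by averaging consecutive maps of the chain, much as one does for quasicentral approximate units \cite{Arv}. Let $w_k=1$ for $0\le k<T$ and $w_k=-1$ for $T\le k<2T$. Define
\[
D_\ell=\sum_{k=0}^{2T-1}w_kP_{\ell-k},\qquad v_\ell=\sum_{k=0}^{2T-1}w_kp_{\ell-k}=\frac{D_\ell(x)-D_\ell(y)}{\|x-y\|}.
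\]
Because $\sum_kw_k=0$, we have $\|v_\ell\|^2=-\sum_{k<k'}w_kw_{k'}\|p_{\ell-k}-p_{\ell-k'}\|^2$. For the same reason,
\[
-\sum_{k<k'}w_kw_{k'}=T,\qquad
-\sum_{k<k'}w_kw_{k'}(k'-k)=\sum_{i=0}^{2T-2}\Big(\sum_{k\le i}w_k\Big)^2=\frac{T(2T^2+1)}3=:W .
\]
There are fewer than $2T^2$ pairs $k<k'$. So \eqref{eq:pyth} shows that $\sum_\ell\|v_\ell\|^2$ differs from $W-2T\Delta$ by at most $4T^2\gamma$. Using \eqref{eq:gamma}, \eqref{eq:Delta} and $W\ge2T^3/3$, we conclude that
\begin{equation}\label{eq:frame}
\Big|\frac1W\sum_\ell\|v_\ell\|^2-1\Big|\le\frac6{T^2}.
\end{equation}

\subsubsection{Finishing the proof of Theorem~\ref{thm:main}}

For $\ell\ge1$, let $G_\ell$ be a Gaussian matrix as in Theorem~\ref{thm:gordon} with $m_\ell=a_{\ell+1}^7$ rows. Define
\[
f(x)=\frac1{\sqrt W}\big(G_1D_1(x),\ G_2D_2(x),\ \ldots\big).
\]
The set $\conv\Sc(Y_\ell)$ has squared width at most $a_\ell$. Apply Theorem~\ref{thm:gordon} to it with $\delta=a_{\ell+1}^{-3}$ and $\eta=a_\ell$, which is allowed when $A_0$ is large. The conclusions hold for all $\ell$ with probability at least $1-\sum_{\ell\ge1}e^{-a_\ell}\ge0.99$. This event does not depend on $x$ and $y$.

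By (C2), $v_\ell\in2Ta_{\ell+1}\conv\Sc(Y_\ell)$. On the event above,
\[
\frac1W\sum_{\ell\ge1}\big|\|G_\ell v_\ell\|^2-\|v_\ell\|^2\big|\le\frac{4T^2}W\sum_{\ell\ge1}\frac1{a_{\ell+1}}\le\frac3{T^2}.
\]
Together with \eqref{eq:frame} and $9/T^2\le\eps$, this proves \eqref{eq:main}.

It remains to count coordinates. Given $j$, let $i$ be the least index with $\kappa(X_j)\le a_i$. Then $X_j\subset Y_i$ and $a_i\le(a_1\kappa(X_j))^{100}$. By (C1), $D_\ell$ vanishes on $Y_i$ for $\ell\ge i+2T-1$. So $f(X_j)$ is supported on an initial segment of length at most
\[
\sum_{\ell=1}^{i+2T-2}m_\ell\le2a_{i+2T-1}^7\le\big(A_0T\kappa(X_j)\big)^{8\cdot100^{2T}}\le\big(2\kappa(X_j)\big)^{\exp(C/\sqrt\eps)}.
\]
This proves the theorem.

We can now justify the online claim made after Corollary~\ref{cor:points}. If $j\le2$ or $\kappa(\{x_1,\dots,x_j\})\le a_\ell$, then $P_\ell(x_j)=x_j$ whatever the later points are. Otherwise $Y_1,\dots,Y_\ell$, and hence $P_\ell$, are determined by $x_1,\dots,x_j$.

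\subsubsection{Proof of Lemma~\ref{lem:chain}}\label{sec:chain}

We construct the maps in order, maintaining that $\{P_1,\dots,P_\ell\}$ is $a_{\ell+1}$-tame for $Y_\ell$. This implies (C2). Fix $\ell$, and write $Y=Y_\ell$, $A=a_\ell$ and $b=A^2$, with $\Sc$ and $\rho$ as before. Let $Q$ be the map from Lemma~\ref{lem:retract}. If $A_0$ is large, the induction hypothesis shows that
\[
\Fc=\{P_1,\dots,P_{\ell-1},Q\}
\]
is $b$-tame for $Y$. Let $\mu_x$ be the corresponding measures, and let $\Sigma_x$ be the positive semidefinite matrix with $\ip{\Sigma_xz}z=\|z\|_{\mu_x}^2$.

\medskip\noindent\textbf{Step 1: the construction.}
By Sudakov's inequality, $\Sc$ contains a $b^{-7}$-net $\Nc$ with $\log|\Nc|\le CAb^{14}\le b^{15}/2$. Define $\varphi_\sigma$ using this net and $q=b^{15}$. Put $\sigma(x)=b^{-32}\rho(x)$, and let $R(x)$ be the unique minimizer of the strongly convex function
\begin{equation}\label{eq:prox}
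r\longmapsto\frac12\|x-Q(x)-r\|^2+\frac{b^4}2\|r\|_{\mu_x}^2+b^{14}\varphi_{\sigma(x)}(r).
\end{equation}
We define $P_\ell(x)=x-R(x)$. If $x\in Y$, then $Q(x)=x$ and $\sigma(x)=0$, so $R(x)=0$. This proves (C1).

The minimization is a proximal step in the sense of Moreau \cite{Mor}. Its middle term removes the directions that are already in use near $x$, as in orthogonal matching pursuit \cite{OMP}. Those directions change quickly with $x$. The last term makes this harmless, because it forces $R(x)$ to be nearly orthogonal to every secant.

Indeed, by Lemma~\ref{lem:retract} and \eqref{eq:phi}, the value of \eqref{eq:prox} at $r=0$ is at most $50\rho(x)^2$. Each of its three terms obeys the same bound at $R(x)$. Hence $\|R(x)\|\le19\rho(x)$ and $\max_{d\in\Nc}|\ip d{R(x)}|\le10b^{-7}\rho(x)$. Since $\Nc$ is a $b^{-7}$-net,
\begin{equation}\label{eq:small}
\|R(x)\|_\Sc\le30b^{-7}\rho(x).
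\end{equation}

\medskip\noindent\textbf{Step 2: decomposing an increment.}
The optimality condition for \eqref{eq:prox} reads
\[
P_\ell(x)=Q(x)+b^4\Sigma_xR(x)+b^{14}\nabla\varphi_{\sigma(x)}(R(x)).
\]
Fix $x\ne y$. Put $h=x-y$, $s=\|h\|$, $r=R(x)-R(y)$ and $p=P_\ell(x)-P_\ell(y)=h-r$. Then $p=u_1+u_2+u_3+u_4$, where
\begin{align*}
u_1&=Q(x)-Q(y),&u_2&=b^4\Sigma_xr,\\
u_3&=b^4(\Sigma_x-\Sigma_y)R(y),&u_4&=b^{14}\big(\nabla\varphi_{\sigma(x)}(R(x))-\nabla\varphi_{\sigma(y)}(R(y))\big).
\end{align*}
Call the pair \emph{close} if $s\le\rho(x)/b$, and \emph{far} otherwise. For a close pair, $\rho(y)\le2\rho(x)$, and (T3) gives $|\mu_x-\mu_y|\le(2bs/\rho(x))\mu_x$. For a far pair, $\rho(x)\le bs$ and $\rho(y)\le2bs$. In each case \eqref{eq:small} yields, for all $z$,
\begin{equation}\label{eq:u3}
|\ip{u_3}z|\le
\begin{cases}
120b^{-2}s\|z\|_{\mu_x}&\text{for a close pair},\\
120b^{-2}s\|z\|_\Sc&\text{for a far pair}.
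\end{cases}
\end{equation}
For a far pair, \eqref{eq:small} also gives $\|r\|_\Sc\le90b^{-6}s$. Using (T2) for close pairs and (T1) for far pairs, we find that every $F\in\Fc$ satisfies
\begin{equation}\label{eq:old}
|\ip{F(x)-F(y)}r|\le bs\|r\|_{\mu_x}+90b^{-5}s^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: proof of (C3).}
We bound each $\ip{u_i}r$ from below. Taking $F=Q$ in \eqref{eq:old} and using $bs\|r\|_{\mu_x}\le\frac12b^4\|r\|_{\mu_x}^2+\frac12b^{-2}s^2$ gives
\[
\ip{u_1}r\ge-\tfrac12b^4\|r\|_{\mu_x}^2-b^{-2}s^2 .
\]
Next, $\ip{u_2}r=b^4\|r\|_{\mu_x}^2$, and $\ip{u_3}r\ge-120b^{-2}s\|r\|$ by \eqref{eq:u3}. Finally, $\nabla\varphi_{\sigma(x)}$ is monotone because $\varphi_{\sigma(x)}$ is convex, and $|\sigma(x)-\sigma(y)|\le b^{-32}s$. So \eqref{eq:grad} gives
\[
\ip{u_4}r\ge b^{14}\ip{\nabla\varphi_{\sigma(x)}(R(y))-\nabla\varphi_{\sigma(y)}(R(y))}r\ge-9b^{-3}s\|r\|\ge-b^{-2}s\|r\|.
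\]
(If $\sigma(x)=\sigma(y)=0$, then $u_4=0$, and all our bounds on $u_4$ are trivial.) Adding the four estimates, we obtain
\begin{equation}\label{eq:energy}
s\|r\|-\|r\|^2\ \ge\ \ip pr\ \ge\ \tfrac12b^4\|r\|_{\mu_x}^2-b^{-2}s^2-121b^{-2}s\|r\|.
\end{equation}
Comparing the two ends shows that $\|r\|\le2s$. Hence
\[
\ip pr\ge-243b^{-2}s^2\ge-s^2/A,
\]
which is the first part of (C3).

The left side of \eqref{eq:energy} is at most $s^2/4$. Therefore $\frac12b^4\|r\|_{\mu_x}^2\le s^2/4+243b^{-2}s^2\le s^2/2$, that is,
\begin{equation}\label{eq:rmu}
\|r\|_{\mu_x}\le b^{-2}s .
\end{equation}
Substituting this in \eqref{eq:old} with $F=P_i$, $i<\ell$, gives
\[
|\ip{P_i(x)-P_i(y)}r|\le(b^{-1}+90b^{-5})s^2\le s^2/A .
\]
This is the second part of (C3).

\medskip\noindent\textbf{Step 4: tameness of the enlarged family.}
For $x\notin Y$ let $\pi_x=\pi_{R(x),\sigma(x)}$, and for $x\in Y$ let $\pi_x=\mu_x$. We show that the measures $\mu_x'=(\mu_x+\pi_x)/2$ make $\{P_1,\dots,P_\ell\}$ a $b^{48}$-tame family. We apply Lemma~\ref{lem:penalty} to the path from $(R(x),\sigma(x))$ to $(R(y),\sigma(y))$, for which $H\le3s$.

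For every pair, (T1) for $Q$, \eqref{eq:rmu}, \eqref{eq:u3} and \eqref{eq:grad} bound the four parts of $p$ and give
\[
|\ip pz|\le\big(b+b^2+1+27b^{29}\big)s\|z\|_\Sc\le b^{30}s\|z\|_\Sc .
\]
This is (T1) for $P_\ell$.

Now suppose that $s\le\rho(x)/b^{48}$. The pair is close, and $\min(\sigma(x),\sigma(y))\ge b^{-32}\rho(x)/2$. By Lemma~\ref{lem:penalty}, the measures $\pi_t$ along the path satisfy
\[
\Big|\log\frac{\pi_t(d)}{\pi_x(d)}\Big|\le\frac{12b^{47}s}{\rho(x)}\le\frac{b^{48}s}{\rho(x)}\le1 .
\]
At the endpoint this gives (T3) for the measures $\pi_x$, and hence for $\mu_x'$. It also gives $\|z\|_{\pi_t}\le2\|z\|_{\pi_x}$ along the path. Using (T2) for $Q$, \eqref{eq:rmu}, \eqref{eq:u3} and \eqref{eq:grad}, we get
\[
|\ip pz|\le(b+b^2+1)s\|z\|_{\mu_x}+54b^{29}s\|z\|_{\pi_x}\le b^{30}s\|z\|_{\mu_x'} .
\]
This is (T2) for $P_\ell$. For the earlier maps, (T1) is unchanged and (T2) loses only a factor $\sqrt2$. Since $b^{48}\le A^{100}=a_{\ell+1}$, the induction is complete.\hfill$\square$

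\end{document}
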